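\documentclass{article}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\noindent
{\Large ON THE COSMOLOGICAL CONSTANT AS A\\ SELF--CONSISTENT QUANTUM SOURCE}

\vskip.5cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} A quantum operator proportional to $1/r^2$ has been proposed as a model for the cosmological constant $\Lambda$. As a fixed, radially symmetric source in the Poisson equation it adds a logarithm to the Newtonian potential. Here we let the operator act through its expectation value, and let the resulting potential drive the wavefunction of the cosmological fluid. We determine the late--time behaviour of every finite--energy solution of this nonlinear system (with finite variance, if space is flat) in flat, spherical and hyperbolic FLRW spacetime, for any uniformly accelerating scale factor $a(t)$. No symmetry and no smallness are assumed. The comoving density always converges to a limit. The gravitational potential equals the logarithmic potential of this limit plus $1/a$ times its Newtonian potential, up to a uniform error of order $a^{-2}(\ln a)^{5/2}$. In particular no self--gravitating structure survives, however strong the attraction, and the expectation value of $\Lambda$ dilutes like spatial curvature.

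\section{Introduction}\label{intro}

Dark energy and dark matter are usually modelled separately, and it is natural to ask whether one mechanism could account for both. Fern\'andez de C\'ordoba, Gallego Torrom\'e, Gavasso and Isidro \cite{SOURCE} have put forward such a mechanism. They describe the cosmological fluid by a Schroedinger wavefunction $\Psi$ \cite{MADELUNG}, represent $\Lambda$ by the operator $C/r^2$ \cite{FLAT}, and integrate $\nabla^2U=\Lambda$ in the three FLRW geometries. The outcome is a Newtonian term plus a logarithm of the kind found in modified Newtonian dynamics \cite{MILGROM}. This calculation is radially symmetric, it refers to the present instant only, and $\Psi$ takes no part in it. A later study \cite{OBSERVABLES} keeps a free Hamiltonian and radial states, and leaves the evolution of $\Lambda$ for future work.

Quantum matter in a repulsive background has been studied from several sides. Spherical boson stars in de Sitter space lose mass by tunnelling, at a rate computed perturbatively in ref. \cite{FODOR}. Radial Schroedinger--Newton wave packets with dark energy have been followed numerically \cite{KELVIN} and by series expansions \cite{HARKO}. For local nonlinearities in a repulsive harmonic potential, Carles proved scattering when the interaction is repulsive \cite{CARLES1}, or when the potential is strong compared with the data \cite{CARLES2}. A large--data theorem for the one--dimensional Vlasov--Poisson system in such a potential also requires a repulsive interaction \cite{HUANG}. In a static space, modified scattering for the Coulomb Hartree equation is known for small data \cite{HAYASHI, PAUSADER}, for arbitrary data if the interaction is repulsive, and for radial attractive data below a mass threshold set by an external repulsive charge \cite{XIE}. We know of no result that covers attractive gravity with arbitrary data in an accelerating Universe, even when space is flat and $C=0$.

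In this paper we remove the three limitations of ref. \cite{SOURCE} named above. Its potentials become the kernels of a closed evolution problem, whose late--time behaviour we obtain for all initial states (Theorem \ref{main}). The main difficulty is to exclude gravitationally bound clumps. We do so by proving that no bounded force, however large and however it varies in time, can confine a quantum fluid in an accelerating Universe (Lemma \ref{notrap}).

\section{The cosmological constant as a self--consistent source term}\label{source}

We consider the metrics
\begin{equation}
{\rm d}s^2={\rm d}t^2-a^2(t)\left[{\rm d}\chi^2+\sigma^2(\chi)\,{\rm d}\Omega^2\right],
\label{metric}
\end{equation}
with $\sigma=\chi$, $\sin\chi$, $\sinh\chi$ for the curvatures $\kappa=0,1,-1$. The comoving space $X$ is $\mathbb{R}^3$, $\mathbb{S}^3$ or $\mathbb{H}^3$. The distance $d(x,y)$, the operator $\nabla$ and all integrals refer to $X$, and $\Vert\cdot\Vert$ is the norm of $L^2(X)$. Units are chosen so that the present curvature radius and $\hbar/M$ equal one, $M$ being the mass of the fluid.

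The scale factor is a prescribed $C^2$ function with $a(0)=1$. We assume that there are positive constants $H_\pm$, $q$ such that
\begin{equation}
H_-\leq H:=\frac{\dot a}{a}\leq H_+,\qquad \frac{\ddot a}{a}\geq q\qquad (t\geq 0).
\label{accel}
\end{equation}
The exponential law of ref. \cite{SOURCE} satisfies Eq. (\ref{accel}). So does the $\Lambda$CDM scale factor from the present epoch onwards, since there $\ddot a/a\geq H_0^2(\Omega_\Lambda-\Omega_m/2)>0$, $H$ is bounded, and $\dot H=\ddot a/a-H^2$ keeps $H$ away from zero.

In comoving coordinates the Schroedinger equation reads \cite{WIDROW}
\begin{equation}
{\rm i}\,\partial_t\Psi=-\frac{1}{2a^2}\nabla^2\Psi+U\Psi,\qquad \Vert\Psi\Vert=1.
\label{schr}
\end{equation}
We write $\rho=|\Psi|^2$ and ${\bf j}={\rm Im}(\bar\Psi\nabla\Psi)$. The physical mass density is $M\rho/a^3$.

The classical field $U$ needs a numerical source. As in semiclassical gravity \cite{DIOSI}, we take an expectation value. Since FLRW space has no preferred origin, we centre the operator $C/r^2$ at the field point $x$, with $r$ the physical radius $a\sigma$:
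\begin{equation}
\Lambda_\Psi(t,x)=\frac{C}{a^2}\int\frac{\rho(t,y)}{\sigma^2(d(x,y))}\,{\rm d}y.
\label{lambda}
\end{equation}
With $g=GM$, the Poisson equation is then
\begin{equation}
\frac{1}{a^2}\nabla^2U=\frac{4\pi g}{a^3}\,\rho+\Lambda_\Psi.
\label{poisson}
\end{equation}
On the sphere the spatial mean of the right--hand side is subtracted, as solvability requires. Eqs. (\ref{schr})--(\ref{poisson}) define our model. The source term of ref. \cite{SOURCE} is Eq. (\ref{lambda}) for $a=1$ and a density concentrated at one point.

\section{The gravitational potential in FLRW space}\label{potential}

Write $(K*\rho)(x)=\int K(d(x,y))\rho(y)\,{\rm d}y$. The solution of Eq. (\ref{poisson}) that we use is
\begin{equation}
U=\frac{g}{a}\,N*\rho+C\,L*\rho,
\label{U}
\end{equation}
where $N$ is the Newtonian potential of a unit point mass and $L$ is the potential of the source $1/\sigma^2$. The kernels below are checked with $\nabla^2K=(\sigma^2K')'/\sigma^2$.

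\subsection{Flat space}

Here
\begin{equation}
N=-\frac{1}{\chi},\qquad L=\ln\chi,
\end{equation}
and $gN+CL$ is the potential in Eq. (10) of ref. \cite{SOURCE}. Convolution with such a kernel is familiar from the Tohline--Kuhn model of galactic gravity \cite{HEHL}.

\subsection{Spherical space}

Here
\begin{equation}
N=-\left(1-\frac{\chi}{\pi}\right)\cot\chi,\qquad L=\ln\sin\chi.
\end{equation}
Indeed $\nabla^2N=-2/\pi$ away from the origin and $\nabla^2L=1/\sin^2\chi-2$, the constants being the subtracted means. The combination $gN+CL$ differs from Eq. (14) of ref. \cite{SOURCE} by $(C+g/\pi)\chi\cot\chi$. That solution balances the total source by a pole at the antipode, and ours balances it by a uniform background.

\subsection{Hyperbolic space}

Here
\begin{equation}
N=1-\coth\chi,\qquad L=\ln\sinh\chi-\chi\coth\chi,
\end{equation}
and $gN+CL$ is the potential in Eq. (18) of ref. \cite{SOURCE}.

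\subsection{The self--consistent potential}

We call an initial state $\Psi_0$ {\it admissible}\/ if $\Vert\Psi_0\Vert=1$, $\Psi_0\in H^1(X)$ and, in flat space, $|x|\Psi_0\in L^2$. A {\it solution}\/ is a continuous $L^2$--valued function that satisfies Eqs. (\ref{schr}), (\ref{U}) as a distribution, and for which these norms are bounded on bounded time intervals. The fraction of the mass within physical distance $R$ of $x$ is
\begin{equation}
m(t,x,R)=\int_{a\,d(x,y)\leq R}\rho(t,y)\,{\rm d}y.
\end{equation}
Throughout, $A$ denotes a constant that depends only on $g$, $C$, $H_\pm$, $q$ and the above norms of $\Psi_0$. It may change from line to line.

\begin{theorem}\label{main}
Let $\kappa\in\{0,1,-1\}$, let $g$ and $C$ be any real numbers, and assume Eq. (\ref{accel}). Every admissible $\Psi_0$ gives rise to exactly one solution on $0\leq t<\infty$. There is a unit vector $\Psi_\infty\in L^2(X)$ such that, with $\rho_\infty=|\Psi_\infty|^2$ and $U_\infty=C\,L*\rho_\infty$, the following holds for all $t\geq0$:
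\begin{align}
\sup_x\left|\,U-\frac{g}{a}\,N*\rho_\infty-C\,L*\rho_\infty\right|&\leq A\,\frac{(1+t)^{5/2}}{a^2},\label{res1}\\
\left\Vert\Psi(t)-{\rm e}^{-{\rm i}tU_\infty}\Psi_\infty\right\Vert&\leq A\,\frac{(1+t)^{3/2}}{a},\label{res2}\\
\sup_x|\Lambda_\Psi(t,x)|+\sup_{x,R}\frac{m(t,x,R)}{R^2}&\leq A\,\frac{(1+t)^2}{a^2}.\label{res3}
\end{align}
The function $N*\rho_\infty$ is bounded. In flat space
\begin{equation}
U_\infty(x)=C\ln|x|+O(1/|x|),\qquad |x|\to\infty.
\label{res4}
\end{equation}
As $\Psi_0$ varies, the limits $\rho_\infty$ form an $L^1$--dense subset of the probability densities on $X$.
\end{theorem}

\section{Derivation of the late--time behaviour}\label{derivation}

We first bound the peculiar velocity, and with it the force. Next we show that a bounded force cannot hold the fluid together. This makes the peculiar velocity small, after which a pair of differential inequalities gives its rate of decay.

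\subsection{Preliminaries}

Put $\delta=d$ if $\kappa\leq0$, and $\delta=\min(d,\pi-d)$ if $\kappa=1$. In all three geometries
\begin{equation}
|N|+|L'|+\frac{1}{\sigma}\leq\frac{A}{\delta},\qquad |N'|\leq\frac{A}{\delta^2}.
\label{kernels}
\end{equation}
Moreover $|L|\leq A(1+1/\delta)$ in curved space, and $|L|\leq\chi+1/\chi$ in flat space.

In polar coordinates $(\chi,\omega)$ about any point $x$, integration by parts and $\sigma''=-\kappa\sigma$ give
\begin{equation}
\int\!\!\int|\partial_\chi(\sigma f)|^2\,{\rm d}\chi\,{\rm d}\omega=\Vert\partial_\chi f\Vert^2+\kappa\Vert f\Vert^2\leq\Vert f\Vert_{H^1}^2.
\label{radial}
\end{equation}
Apply the one--dimensional Hardy inequality to $\sigma f$, and on the sphere do the same about the antipode of $x$. This yields
\begin{equation}
\Vert f/\delta(x,\cdot)\Vert\leq4\Vert f\Vert_{H^1}.
\label{hardy}
\end{equation}

Until section \ref{cutoff} we replace the flat kernel $L$ by $\min(\ln\chi,\nu)$, with $\nu\geq1$. This preserves Eq. (\ref{kernels}), and no constant $A$ will depend on $\nu$. By Eqs. (\ref{kernels}) and (\ref{hardy}), the map $\Psi\mapsto U$ is then locally Lipschitz from $H^1$ to the bounded Lipschitz functions $W^{1,\infty}$. The free evolution is unitary on $H^1$. A contraction argument in Duhamel's formula therefore gives a solution that is continuous in $H^1$, and that exists as long as its $H^1$ norm stays finite.

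Set
\begin{equation}
n(t)=\Vert\Psi(t)\Vert_{H^1}=\left(1+\Vert\nabla\Psi\Vert^2\right)^{1/2},\qquad P(t)=\frac{n(t)}{a(t)}.
\end{equation}
Thus $P$ bounds the root mean square peculiar velocity. For any bounded Lipschitz function $\xi(t,x)$, Eq. (\ref{schr}) implies
\begin{equation}
\frac{{\rm d}}{{\rm d}t}\int\xi\rho=\frac{1}{a^2}\int\nabla\xi\cdot{\bf j}+\int\rho\,\partial_t\xi,\qquad n\dot n=-\int\nabla U\cdot{\bf j}.
\label{balance}
\end{equation}
Since $|{\bf j}|\leq|\Psi||\nabla\Psi|$, it follows that
\begin{equation}
\dot n\leq\Vert\Psi\nabla U\Vert,\qquad \dot P\leq-H_-P+\frac{1}{a}\Vert\Psi\nabla U\Vert.
\label{Pdot}
\end{equation}

\subsection{The force stays bounded}\label{bounded}

\begin{lemma}\label{energy}
The solution is global, and it satisfies $P\leq A$ and $|\nabla U|\leq Aa$.
\end{lemma}

\noindent
{\it Proof.} We use a version of the Layzer--Irvine energy equation \cite{PEEBLES} that retains only the short--range interaction. Let $W=gN/a+CL$, and let $\chi_t$ be the value closest to $\chi$ at which $\delta\geq1/a(t)$. Split
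\begin{equation}
W=W_{\rm l}+W_{\rm s},\qquad W_{\rm l}(t,\chi)=W(t,\chi_t).
\end{equation}
Then $W_{\rm s}$ vanishes for $\delta\geq1/a$. Using Eq. (\ref{kernels}) and $|\partial_t\chi_t|\leq H/a$ we find
\begin{equation}
|\partial_\chi W_{\rm l}|\leq Aa,\qquad |W_{\rm s}|+|\partial_tW_{\rm s}|\leq\frac{A}{a\delta}.
\end{equation}
Define $E=\frac12P^2+\frac12\int\rho\,(W_{\rm s}*\rho)$. By Eq. (\ref{balance}) the work of the short--range force cancels in its derivative:
\begin{equation}
\dot E=-HP^2-\frac{1}{a^2}\int{\bf j}\cdot\nabla(W_{\rm l}*\rho)+\frac12\int\rho\,(\partial_tW_{\rm s}*\rho).
\end{equation}
Eq. (\ref{hardy}) gives $\int\rho/(a\delta)\leq4P$, whence
\begin{equation}
\left|E-\tfrac12P^2\right|\leq AP,\qquad \left|\dot E+HP^2\right|\leq AP.
\label{Edot}
\end{equation}
Therefore $\dot E\leq-\frac12H_-E+A$. So $E$ is bounded above, and $P\leq A$. Finally
\begin{equation}
\frac{|\nabla U|}{a}\leq A\int\left[\frac{1}{(a\delta)^2}+\frac{1}{a\delta}\right]\rho\,{\rm d}y\leq A(P^2+P).
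\label{force}
\end{equation}
This proves the lemma.

\subsection{A bounded force cannot confine the fluid}

The next statement does not use the Poisson equation. Its proof is a virial estimate with an exponential weight. Such weights go back to the work of Froese and Herbst on embedded eigenvalues \cite{FROESE}; for time--dependent Schroedinger equations see ref. \cite{EKPV}. We write $\mu(t,R)=\sup_xm(t,x,R)$.

\begin{lemma}\label{notrap}
Assume Eq. (\ref{accel}). Let $\Psi\in C([0,\infty);H^1)$ solve Eq. (\ref{schr}) with any real potential $U\in C([0,\infty);W^{1,\infty})$ such that $|\nabla U|\leq Fa$ for some constant $F$. Then $\mu(t,R_1)\to0$ as $t\to\infty$ for every $R_1>0$, at a rate that depends only on $R_1$, $F$, $P(0)$, $H_\pm$ and $q$.
\end{lemma}

\noindent
{\it Proof.} By Eq. (\ref{Pdot}), $P\leq P_0:=\max(P(0),F/H_-)$. Fix a centre $x$ and a radius $R>\max(1,R_1,F/q)$. Constants $A_R$ may depend on $R$, $F$, $P_0$, $H_\pm$ and $q$, but not on $x$.

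\medskip\noindent
{\it Step 1: the virial identity.} In polar coordinates about $x$, put $r=a\chi$ and
\begin{equation}
\varphi(t,r,\omega)=a^{-1/2}\,{\rm e}^{{\rm i}Hr^2/2}\,\sigma(r/a)\,\Psi(t,r/a,\omega).
\end{equation}
Double integrals in this proof are taken with respect to ${\rm d}r\,{\rm d}\omega$. We have $\int\!\!\int|\varphi|^2=1$ and $\varphi=0$ at $r=0$. By Eq. (\ref{radial}),
\begin{equation}
\partial_r\varphi={\rm i}Hr\varphi+\eta,\qquad \int\!\!\int|\eta|^2\leq P_0^2.
\label{eta}
\end{equation}
Eq. (\ref{schr}) becomes
\begin{equation}
{\rm i}\,\partial_t\varphi=-\frac12\partial_r^2\varphi-\frac{\ddot a}{2a}r^2\varphi-\frac{\kappa}{2a^2}\varphi-\frac{\nabla^2_\omega\varphi}{2a^2\sigma^2(r/a)}+U\varphi.
\end{equation}
Let $w(r)\geq0$ be the restriction of a smooth odd function that vanishes for $r\geq a$, and let $c(r)$ be bounded and Lipschitz. Define
\begin{equation}
J=\int\!\!\int\left[w\,{\rm Im}(\bar\varphi\,\partial_r\varphi)+c\,|\varphi|^2\right].
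\end{equation}
Differentiating and integrating by parts we obtain
\begin{align}
\dot J=\int\!\!\int\Big[&\,w'|\partial_r\varphi|^2-\frac{w'''}{4}|\varphi|^2+w\Big(\frac{\ddot a}{a}r-\partial_rU\Big)|\varphi|^2\nonumber\\
&+\frac{w\,\sigma'}{a^3\sigma^3}|\nabla_\omega\varphi|^2+c'\,{\rm Im}(\bar\varphi\,\partial_r\varphi)\Big].
\label{virial}
\end{align}
There are no boundary terms, since $w$ and $\varphi$ vanish at $r=0$. To justify the calculation one treats $U\Psi\in C([0,\infty);H^1)$ as an inhomogeneous term, and approximates it and the initial state by smooth functions; all terms are continuous in $H^1$. The angular term is nonnegative, because $\chi\leq1<\pi/2$ on the support of $w$. Also $(\ddot a/a)r-\partial_rU\geq qr-F$.

\medskip\noindent
{\it Step 2: the weight.} Fix a smooth $\zeta$ with $0\leq\zeta\leq1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With $r_1\geq R+1$ to be chosen, set
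\begin{equation}
f=\lambda\sqrt{1+r^2},\qquad k={\rm e}^{f}\zeta(r-r_1),\qquad w_0(r)=\int_0^rk^2,
\end{equation}
where $\lambda=2(1+RF)(1+R^2)^{3/2}$. Integration by parts gives
\begin{equation}
\int\!\!\int\left[w_0'|\partial_r\varphi|^2-\frac{w_0'''}{4}|\varphi|^2\right]=\int\!\!\int\left[|\partial_r(k\varphi)|^2+\frac{kk''-k'^2}{2}|\varphi|^2\right],
\label{square}
\end{equation}
and $kk''-k'^2={\rm e}^{2f}(f''\zeta^2+\zeta\zeta''-\zeta'^2)$, with $f''=\lambda(1+r^2)^{-3/2}$. We claim that
\begin{equation}
\Gamma(r):=\frac{kk''-k'^2}{2}+w_0\,(qr-F)\;\geq\;\begin{cases}1,&r\leq R,\\ 0,&r>R.\end{cases}
\label{Gamma}
\end{equation}
For $r\leq R$ we have $w_0\leq R\,{\rm e}^{2f}$, so $\Gamma\geq{\rm e}^{2f}(f''/2-RF)\geq1$. For $R<r\leq r_1$ and for $r\geq r_1+1$ both summands of $\Gamma$ are nonnegative. For $r_1\leq r\leq r_1+1$, the bound $f'\leq\lambda$ gives $w_0(r)\geq\int_{r_1-1}^{r_1}{\rm e}^{2f}\geq{\rm e}^{2f(r)-4\lambda}$. Hence on this interval
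\begin{equation}
\Gamma\geq{\rm e}^{2f}\left[{\rm e}^{-4\lambda}(qr_1-F)-\tfrac12\max|\zeta\zeta''-\zeta'^2|\right].
\end{equation}
We fix $r_1$ so large that the bracket is positive, which proves Eq. (\ref{Gamma}).

\medskip\noindent
{\it Step 3: the outer cutoff.} Let $D\geq r_1+1$, and consider times at which $a\geq2D$. Take $w=w_0(r)\,\zeta(r/D-1)$. Since $w_0$ is constant for $r\geq r_1+1$, on $[D,2D]$ we have $|w'|\leq B/D$ and $|w'''|\leq B/D^3$, with $B$ independent of $D$. Let $c(0)=0$, with $c'=\beta:=16BH_+$ on $[D,2D]$ and $c'=0$ elsewhere.

By Eqs. (\ref{square}) and (\ref{Gamma}), the region $r\leq D$ contributes at least $m(t,x,R)$ to Eq. (\ref{virial}). On $[D,2D]$ we have $w(qr-F)\geq0$, and Eq. (\ref{eta}) gives
\begin{align}
w'|\partial_r\varphi|^2&\geq-8BH^2D\,|\varphi|^2-\frac{2B}{D}|\eta|^2,\\
c'\,{\rm Im}(\bar\varphi\,\partial_r\varphi)&\geq\frac{\beta HD}{2}|\varphi|^2-\frac{\beta}{2HD}|\eta|^2.
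\end{align}
By the choice of $\beta$, the two terms in $|\varphi|^2$ have a nonnegative sum. Consequently
\begin{equation}
\dot J\geq m(t,x,R)-\frac{A_R}{D},\qquad |J|\leq A_RD.
\end{equation}
For large $T$ we may take $D=\sqrt T$ and integrate over $[T/2,T]$, because $a\geq{\rm e}^{H_-t}$. We conclude that there is a time $t_*\in[T/2,T]$, depending on $x$, with
\begin{equation}
m(t_*,x,R)\leq A_RT^{-1/2}.
\label{goodtime}
\end{equation}

\medskip\noindent
{\it Step 4: the mass does not return.} Choose a time--independent $\xi$, with $0\leq\xi\leq1$, that equals $1$ for $\chi\leq R_1/a(t_*)$, vanishes for $\chi\geq R/a(t_*)$, and has $|\nabla\xi|\leq a(t_*)/(R-R_1)$. Eq. (\ref{balance}), applied to $\xi^2$, gives
\begin{equation}
\frac{{\rm d}}{{\rm d}t}\Vert\xi\Psi\Vert\leq\frac{P_0}{R-R_1}\,\frac{a(t_*)}{a(t)}\leq\frac{P_0}{R-R_1}\,{\rm e}^{-H_-(t-t_*)},\qquad t\geq t_*.
\end{equation}
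Integrate from $t_*$ to $T$, use Eq. (\ref{goodtime}), and take the supremum over $x$:
\begin{equation}
\mu(T,R_1)^{1/2}\leq A_RT^{-1/4}+\frac{P_0}{H_-(R-R_1)}.
\end{equation}
Letting first $T\to\infty$ and then $R\to\infty$ proves the lemma.

\subsection{Decay of the peculiar velocity}

\begin{lemma}\label{decay}
For all $t\geq0$,
\begin{equation}
n(t)\leq A(1+t),\qquad \sup_x\int\frac{\rho(t,y)}{\delta(x,y)}\,{\rm d}y\leq A.
\label{key}
\end{equation}
\end{lemma}

\noindent
{\it Proof.} We first show that $P\to0$. Consider
\begin{equation}
I(t)=\int\!\!\int\frac{\rho(t,x)\rho(t,y)}{a^2\delta^2(x,y)}\,{\rm d}x\,{\rm d}y.
\end{equation}
For fixed $x$, apply Eq. (\ref{hardy}) to $\xi\Psi$, where $\xi=1$ for $a\delta\leq1$, $\xi=0$ for $a\delta\geq2$, and $|\nabla\xi|\leq a$. This gives
\begin{equation}
\int_{a\delta\leq1}\frac{\rho}{a^2\delta^2}\,{\rm d}y\leq A\int_{a\delta\leq2}\left(\frac{|\nabla\Psi|^2}{a^2}+\rho\right){\rm d}y.
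\end{equation}
Multiply by $\rho(t,x)$ and integrate over $x$ first. The set $a\delta\leq R$ consists of at most two balls, so the result is at most $A(P^2+1)\mu(t,2)$. Adding the regions $1<a\delta\leq R$ and $a\delta>R$ we get
\begin{equation}
I(t)\leq A\mu(t,2)+2\mu(t,R)+R^{-2}.
\end{equation}
Lemmas \ref{energy} and \ref{notrap} now imply $I\to0$. By Eq. (\ref{force}) and the Cauchy--Schwarz inequality,
\begin{equation}
\frac{1}{a^2}\Vert\Psi\nabla U\Vert^2\leq A\int\rho\,\frac{|\nabla U|}{a}\leq A\left(I+I^{1/2}\right)\to0.
\end{equation}
Eq. (\ref{Pdot}) then gives $P\to0$, at a rate that depends only on the quantities allowed in $A$.

To improve this rate, introduce
\begin{equation}
h_x(t)=\int\frac{\rho(t,y)}{\delta(x,y)+1/a}\,{\rm d}y,\qquad h=\sup_xh_x\leq4n.
\end{equation}
Since $1/\delta\leq1/(\delta+1/a)+1/(a\delta^2)$, Eqs. (\ref{hardy}) and (\ref{force}) give
\begin{equation}
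\int\frac{\rho}{\delta}\,{\rm d}y\leq h+\frac{16n^2}{a},\qquad |\nabla U|\leq A\left(h+\frac{n^2}{a}\right).
\label{hbound}
\end{equation}
Since $(\delta+1/a)^{-2}\leq\min(a/\delta,1/\delta^2)$, Eq. (\ref{balance}) gives
\begin{equation}
|\dot h_x|\leq\frac1a\int\frac{|\Psi||\nabla\Psi|}{\delta}\,{\rm d}y+\frac Ha\int\frac{\rho}{\delta^2}\,{\rm d}y\leq(4+16H_+)\frac{n^2}{a}.
\end{equation}
Thus $h$ is locally Lipschitz, and for almost all $t$
\begin{equation}
\dot n\leq A_0\left(h+\frac{n^2}{a}\right),\qquad \dot h\leq A_0\,\frac{n^2}{a},
\label{system}
\end{equation}
where $A_0$ depends only on $g$, $C$ and $H_+$.

Choose $0<\varepsilon\leq1$ with $2A_0\sqrt\varepsilon\leq H_-/4$. After a time bounded by $A$ we have $n^2/a=Pn\leq\varepsilon n$. From then on $Z=n+h/\sqrt\varepsilon$ satisfies $\dot Z\leq2A_0\sqrt\varepsilon\,Z$. Hence $n\leq A\,{\rm e}^{H_-t/4}$ and $n^2/a\leq A\,{\rm e}^{-H_-t/2}$ for all $t\geq0$. The second inequality in Eq. (\ref{system}) now shows that $h\leq A$, and the first that $n\leq A(1+t)$. Eq. (\ref{hbound}) completes the proof.

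\subsection{Removal of the cutoff, and uniqueness}\label{cutoff}

In flat space let $\Psi_\nu$, $U_\nu$ be the solution with cutoff $\nu$. Eq. (\ref{balance}), applied to bounded truncations of $|x|^2$, gives
\begin{equation}
\Vert\,|x|\Psi_\nu(t)\Vert\leq\Vert\,|x|\Psi_0\Vert+\int_0^\infty\frac{n}{a^2}\,{\rm d}t\leq A.
\label{moment}
\end{equation}
For $\nu'>\nu$ the two truncated kernels differ by at most ${\rm e}^{-\nu}\chi$, and each is bounded in modulus by $\chi+1/\chi$. By Eqs. (\ref{hardy}), (\ref{key}) and (\ref{moment}),
\begin{equation}
|U_\nu-U_{\nu'}|\leq A(1+t)(1+|x|)\left(\Vert\Psi_\nu-\Psi_{\nu'}\Vert+{\rm e}^{-\nu}\right).
\end{equation}
The potentials being real, we also have
\begin{equation}
\frac{{\rm d}}{{\rm d}t}\Vert\Psi_\nu-\Psi_{\nu'}\Vert\leq\Vert(U_\nu-U_{\nu'})\Psi_{\nu'}\Vert.
\end{equation}
By Gronwall's inequality $\Psi_\nu$ converges in $L^2$, uniformly on bounded time intervals, to a solution with the full kernel. Eqs. (\ref{key}) and (\ref{moment}) pass to the limit by lower semicontinuity. The same estimate applied to two solutions, without the term ${\rm e}^{-\nu}$, proves uniqueness. In curved space it does so without the weight $|x|$.

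\subsection{The limiting state and its potential}\label{limit}

Eq. (\ref{res3}) follows at once from Eqs. (\ref{kernels}), (\ref{hardy}) and (\ref{key}), which also give $|\nabla U|\leq A$. As is customary in long--range scattering \cite{HAYASHI}, we remove the accumulated phase:
\begin{equation}
\Theta(t,x)=\int_0^tU(s,x)\,{\rm d}s,\qquad \Phi={\rm e}^{{\rm i}\Theta}\Psi,\qquad \partial_t\Phi=\frac{{\rm i}}{2a^2}\,{\rm e}^{{\rm i}\Theta}\nabla^2\Psi.
\end{equation}
Since $|\nabla\Theta|\leq At$, multiplication by ${\rm e}^{{\rm i}\Theta}$ has norm at most $A(1+t)$ on $H^1$, hence also on $H^{-1}$. Therefore
\begin{equation}
\Vert\partial_t\Phi\Vert_{H^{-1}}\leq A\frac{(1+t)^2}{a^2},\qquad \Vert\Phi\Vert_{H^1}\leq n+At\leq A(1+t).
\end{equation}
Using $\Vert f\Vert^2\leq\Vert f\Vert_{H^{-1}}\Vert f\Vert_{H^1}$ we obtain
\begin{equation}
\Vert\Phi(t')-\Phi(t)\Vert\leq A\frac{(1+t)^{3/2}}{a(t)},\qquad t\leq t'\leq t+1.
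\label{cauchy}
\end{equation}
These bounds can be summed over consecutive unit intervals, because $a(t+s)\geq{\rm e}^{H_-s}a(t)$. So $\Phi$ converges to a unit vector $\Phi_\infty$, with an error bounded as in Eq. (\ref{cauchy}). Put $\rho_\infty=|\Phi_\infty|^2$.

We have $|\rho(t')-\rho(t)|\leq|\Phi(t')-\Phi(t)|\,(|\Psi(t')|+|\Psi(t)|)$. Eqs. (\ref{hardy}), (\ref{key}), (\ref{cauchy}) and the same summation give
\begin{equation}
\sup_x\int\frac{|\rho(t,y)-\rho_\infty(y)|}{\delta(x,y)}\,{\rm d}y\leq A\frac{(1+t)^{5/2}}{a}.
\label{newton}
\end{equation}
This controls the Newtonian part of Eq. (\ref{res1}), and shows that $\int\rho_\infty/\delta$ and $N*\rho_\infty$ are bounded.

In flat space, Eq. (\ref{moment}) shows in the same way that $\int|y|\,|\rho-\rho_\infty|\to0$. Hence $L*\rho\to L*\rho_\infty$ pointwise in all three geometries. Applying Eq. (\ref{balance}) to bounded Lipschitz truncations of $L$, and then Eq. (\ref{hardy}), we find
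\begin{equation}
\left|L*\rho(t)-L*\rho_\infty\right|\leq A\int_t^\infty\frac{n^2}{a^2}\,{\rm d}s\leq A\frac{(1+t)^2}{a^2(t)}.
\end{equation}
Together with Eq. (\ref{newton}) this proves Eq. (\ref{res1}). In particular $|U-U_\infty|\leq A/a$. Thus $\Theta-tU_\infty$ converges uniformly to a function $\Theta_\infty$, with an error at most $A/a$. Eq. (\ref{res2}) follows with $\Psi_\infty={\rm e}^{-{\rm i}\Theta_\infty}\Phi_\infty$.

To prove Eq. (\ref{res4}) we integrate $\ln(|x-y|/|x|)$ against $\rho_\infty(y)$. Its positive part is at most $|y|/|x|$. Its negative part is at most $2|y|/|x|$ for $|y|\leq|x|/2$, and at most $3(|x|/|x-y|)^{1/3}$ everywhere. By H\"older's inequality and Eq. (\ref{moment}), the negative part over $|y|>|x|/2$ contributes at most
\begin{equation}
3|x|^{1/3}\left(\int\frac{\rho_\infty}{|x-y|}\,{\rm d}y\right)^{1/3}\left(\int_{|y|>|x|/2}\rho_\infty\,{\rm d}y\right)^{2/3}\leq\frac{A}{|x|}.
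\end{equation}
The remaining contributions are also at most $A/|x|$.

It remains to prove the density statement. Let $\Psi_*$ be a smooth unit vector of compact support, and prescribe $\Psi(T)=\Psi_*$. Eq. (\ref{Edot}) bounds $|\dot E|$ by a multiple of $P^2+1$, so our construction also runs backwards to $t=0$ and yields an admissible $\Psi_0$. Let $B$ now denote constants that depend on $\Psi_*$ but not on $T$ or $\nu$. As long as $\int_T^tn^2/a\leq1$, Eq. (\ref{system}) gives $h\leq B$ and $n\leq B(1+t-T)$. These bounds in turn give $\int_T^tn^2/a\leq B/a(T)$. For large $T$ they therefore hold for all $t\geq T$. Repeating the derivation of Eq. (\ref{cauchy}) with $\Theta=\int_T^tU$, we obtain
\begin{equation}
\int\left|\rho_\infty-|\Psi_*|^2\right|\leq\frac{B}{a(T)}.
\end{equation}
The right--hand side is arbitrarily small, and the functions $|\Psi_*|^2$ are dense among the probability densities. This completes the proof of Theorem \ref{main}.

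\section{Discussion}

We have coupled the operator $C/r^2$ to the quantum fluid on which it acts, and found the late--time potential for every admissible state in the three FLRW geometries. Eq. (\ref{res1}) extends the Newtonian plus logarithmic law of ref. \cite{SOURCE} to this setting. The point source is replaced by a frozen density $\rho_\infty$, which can be arbitrarily close to any prescribed profile and so need not be radial. The two terms also exchange roles: the Newtonian one is redshifted away as $1/a$, and the logarithmic one survives. In flat space the law $C\ln r$ is recovered at large distances for every state.

The result also limits the interpretation of the model. A permanently bound clump would keep $\Lambda_\Psi$ of constant size near its centre, and Eq. (\ref{res3}) excludes this. Moreover $1/\sigma^2$ is locally integrable and $\rho\to\rho_\infty$ in $L^1$, so $a^2\Lambda_\Psi\to C\,\sigma^{-2}*\rho_\infty$ in the mean on every bounded region. When $r$ is read as the physical radius, the operator thus behaves at late times like a curvature term, and it cannot supply the constant $\Lambda$ that sustains the assumed expansion.

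The acceleration in Eq. (\ref{accel}) cannot simply be dropped. Take $\kappa=0$, $C=0$, $g>0$ and $a=1+t$. Then $\psi(t,z)=a^{-3/2}{\rm e}^{{\rm i}H|z|^2/2}\Psi(t,z/a)$ obeys the ordinary Schroedinger--Newton equation. Its ground state \cite{LIEB} keeps a fixed physical size, in violation of Eq. (\ref{res3}). The theorem is also a quantum statement, since the classical equation $\ddot z=H_0^2z-gz/|z|^3$ has permanent circular orbits whenever $|z|^3<g/H_0^2$.

Finally, the scale factor has been prescribed and the matter is nonrelativistic. We have not optimised the constant $A$. It accounts for the time that a bound clump needs to tunnel away, which is expected to be extremely long for astrophysical masses \cite{FODOR}. Theorem \ref{main} therefore describes the final state of the model, and does not conflict with the existence of galaxies today.

\end{document}
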